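\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\dR}{{\rm dR}}
\newcommand{\cris}{{\rm cris}}
\newcommand{\et}{\text{\rm \'et}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\TC}{{\rm TC}}
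\newcommand{\DR}{{\rm DR}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\Ainf}{A_{\rm inf}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\fib}{fib}

\begin{document}

\title[$p$-adic deformation in families]{$p$-adic deformation of algebraic cycle classes in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the deformation theorem of Bloch--Esnault--Kerz to complete local bases of mixed characteristic and of any dimension. Suppose that the residue field is finite or algebraically closed and that the generic fibre of the base is a reduced local complete intersection. Then a rational $K$-theory class on the closed fibre of a smooth projective family lifts to a pro-class if and only if its crystalline Chern character is Hodge at every point of characteristic zero. Neither hypothesis can be omitted. On the way we show that the connected components of $p$-adic Hodge loci are generic fibres of closed formal subschemes.
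\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper concerns the formal deformation of algebraic cycle classes from characteristic $p$ over a base of mixed characteristic. Over a discrete valuation ring the obstruction is known to be Hodge theoretic. Over a base of higher dimension one can test the Hodge condition at each point of characteristic zero. Each test gives a lift with its own denominator, and the question is whether there is one lift over the whole base.

Let $k$ be a perfect field of characteristic $p>0$, let $W=W(k)$ and $K=W[1/p]$. Let $(R,\fm)$ be a complete noetherian local $W$-algebra with residue field $k$, let $X/R$ be smooth and proper, and put $X_n=X\otimes_R R/\fm^n$. By a \emph{point} of $R$ we mean a local $W$-homomorphism $x:R\to\sO_L$ with $L\subset\bar K$ finite over $K$. These are the points of the rigid generic fibre $\sS$ of $R$. Writing $X_x$ for the fibre over $L$, one has the Berthelot--Ogus isomorphism \cite{BO}
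\[
\Phi_x:H^i_\dR(X_x/L)\xrightarrow{\ \sim\ }H^i_\cris(X_1/W)\otimes_WL .
\]
The \emph{Hodge locus} of a class $\alpha\in H^{2r}_\cris(X_1/W)_\Q$ with $\phi(\alpha)=p^r\alpha$ is the closed analytic subset
\[
Z(\alpha)=\{x\in\sS:\ \Phi_x^{-1}(\alpha)\in F^rH^{2r}_\dR(X_x/L)\}.
\]

Line bundles show what to expect. Suppose for simplicity that $H^1(X_1,\sO)=0$, and let $\sL\in\Pic(X_1)$. The locus over which $\sL^{p^n}$ extends is a closed subscheme $S_n\subset\Spec R$, as in \cite{DeK3}. By \cite[Thm.~3.8]{BO}, the Hodge locus of $c_1(\sL)$ is the union of the generic fibres of the $S_n$. If $R$ is reduced and flat over $W$ and the Hodge locus is all of $\sS$, a Baire argument gives $S_n=\Spec R$ for some $n$. In higher codimension no such representability is available.

The $p$-adic variational Hodge conjecture of Fontaine--Messing predicts that, over a discrete valuation ring, an algebraic class on $X_1$ which is Hodge is algebraic on $X$. Bloch--Esnault--Kerz \cite[Thm.~1.3]{BEK} proved its formal part: if $R=W$, $X$ is projective and $p>\dim X_1+6$, then $\xi_1\in K_0(X_1)_\Q$ lifts to $(\varprojlim_nK_0(X_n))_\Q$ if and only if $\ch(\xi_1)$ is Hodge. Following work of Beilinson \cite{Be}, Antieau--Mathew--Morrow--Nikolaus \cite[Thm.~D]{AMMN} proved this for all $p$, for proper $X$, and over every complete discrete valuation ring of mixed characteristic with perfect residue field. Binda--Lundemo--Merici--Park \cite{BLMP} allow semistable reduction over such a ring.

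The known criteria over bases of higher dimension involve the cohomology of the total space. For $R=k[[t_1,\dots,t_m]]$ with $k$ finite or algebraically closed, Morrow \cite{Mo} shows that $\xi_1$ lifts if and only if each $\ch_r(\xi_1)$ extends to $H^{2r}_\cris(X)_\Q^{\phi=p^r}$. For a class which is already given on $X\otimes\F_p$, there is an obstruction in the derived de Rham cohomology of $X$ \cite[Thm.~E]{AMMN}. Our main result needs only the Hodge filtrations of the fibres.

\begin{thm}\label{main}
Let $R$ be flat over $W$, with $R[1/p]$ reduced and locally a complete intersection. Assume that $k$ is finite or algebraically closed, or that $\dim R=1$. Let $X/R$ be smooth and projective. For $\xi_1\in K_0(X_1)_\Q$ the following are equivalent.
\begin{itemize}
\item[(a)] For every point $x$ of $R$,
\[
\Phi_x^{-1}\circ\ch(\xi_1)\ \in\ \bigoplus_rF^rH^{2r}_\dR(X_x/L).
\]
\item[(b)] The class $\xi_1$ is the restriction of an element of $\big(\varprojlim_nK_0(X_n)\big)_\Q$.
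\end{itemize}
\end{thm}

Nothing is assumed about $p$, about ramification, or about the singularities of $R/p$. The case $R=W$ contains the theorem of \cite{BEK}. To our knowledge the statement is new already for $R=W[[t]]$.

One would like to have the equivalence for every reduced flat $R$ and every perfect $k$, as for line bundles. This is false in both respects.

\begin{thm}\label{counter}
In each of the following cases there is a class which satisfies {\rm(a)} but not {\rm(b)}.
\begin{itemize}
\item[(1)] $p$ is any prime, $k$ is a suitable perfect field, $R=W[[t_1,t_2,t_3]]$, and $X$ is an abelian scheme of relative dimension $7$.
\item[(2)] $p\ge5$, $k=\bar\F_p$, $R=W[[t_1,t_2,t_3]]/(t_1t_2,t_1t_3,t_2t_3)$, and $X$ is a family of sextic fourfolds.
\end{itemize}
\end{thm}

The main step towards Theorem \ref{main} is a substitute for the subschemes $S_n$. For $x\in Z(\alpha)$ the crystalline comparison theorem turns $\alpha$ into a class
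\[
\alpha_\et(x)\in H^{2r}_\et(X_x\otimes_L\bar K,\Q_p(r)).
\]
Let $Z_n(\alpha)$ be the set of $x\in Z(\alpha)$ for which $p^n\alpha_\et(x)$ comes from cohomology with coefficients in $\Z_p(r)$.

\begin{thm}\label{loci}
Let $R$ and the perfect field $k$ be arbitrary, let $X/R$ be smooth and proper, and let $\phi(\alpha)=p^r\alpha$. Then $Z_n(\alpha)$ is a finite union of connected components of $Z(\alpha)$. Every connected component of $Z(\alpha)$ is the set of points of a closed subscheme of $\Spec R$.
\end{thm}

We add three remarks.
\begin{itemize}
\item[(i)] Theorem \ref{loci} is a local $p$-adic counterpart of the theorem of Cattani--Deligne--Kaplan \cite{CDK}. The whole locus $Z(\alpha)$ need not come from a closed subscheme: in Serre--Tate theory it can be given by $\log q=0$. At ordinary points of Shimura varieties such loci are described by formal subtori; compare \cite{Ji}.
\item[(ii)] Like the works cited above, we do not algebraize the pro-class. So the conjecture of Fontaine--Messing is not settled here.
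\item[(iii)] We keep the projectivity hypothesis of \cite{BEK}, which is superfluous over a discrete valuation ring by \cite{AMMN}. We need it for hard Lefschetz, and we do not know whether it can be removed when $\dim R>1$.
\end{itemize}

The proof runs as follows. A Frobenius eigenclass $\alpha$ extends to a horizontal section on $\sS$, which in general is unbounded (Section \ref{sec.cris}). In Section \ref{sec.etale} we show that the denominator of $\alpha_\et(x)$ is constant on the connected components of the Hodge locus. This bounds the section near the reduction of each point of a component. In Section \ref{sec.loci} we pass from these separate bounds to a bound on a whole tube, using Frobenius powers of ideals, and deduce Theorem \ref{loci}. In Section \ref{sec.syn} we lift the bounded section to the syntomic cohomology of $X$. For this we use Deligne's canonical splitting of the Leray filtration; Morrow \cite{Mo} uses the Lefschetz operator for a similar purpose in characteristic $p$. Section \ref{sec.K} completes the proof of Theorem \ref{main} by means of the description of topological cyclic homology in \cite{AMMN}. The counterexamples are in Section \ref{sec.ex}.

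\section{Crystalline cohomology and tubes}\label{sec.cris}

\noindent
Here we set up relative crystalline cohomology and the horizontal section attached to $\alpha$. Until the end of Section \ref{sec.loci} we are in the situation of Theorem \ref{loci}. We may assume that $X/R$ has constant relative dimension $d$.

Write $R=A/I$, where $A=W[[t_1,\dots,t_m]]$ has maximal ideal $\fn$. Let $\phi$ be the Frobenius lift of $A$ with $\phi(t_i)=t_i^p$. A bar denotes reduction modulo $p$, a subscript $\Q$ denotes $-\otimes\Q$, and $v(p)=1$.

We use two results of de Jong. Let $B$ be a complete noetherian local ring, flat over $W$, with residue field finite over $k$.
\begin{itemize}
\item[(J1)] The maximal ideals of the Jacobson ring $B_\Q$ are the points of the rigid generic fibre $B^{\rm rig}$, and the completed local rings agree \cite[Lem.~7.1.9]{dJ}.
\item[(J2)] If $B$ is normal, then $B$ is the ring of analytic functions on $B^{\rm rig}$ which are bounded by $1$ \cite[Thm.~7.4.1]{dJ}. In particular $B^{\rm rig}$ is connected.
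\end{itemize}

\begin{defn}
Let $J=(g_1,\dots,g_s)\subset\fn$ be an ideal containing $p$ and $I$, and let $q\ge p$ be a power of $p$. We let $B(J,q)$ be the quotient of
\[
A[[Y_1,\dots,Y_s]]/(pY_1-g_1^q,\dots,pY_s-g_s^q)
\]
by its $p$-power torsion. Its generic fibre is the tube $U(J,q)$, defined in the open unit polydisc by $|g_i|^q<|p|$ for all $i$.
\end{defn}

By (J1) the ring $B(J,q)_\Q$ is regular. By (J2), applied to the normalization, it is the ring of bounded analytic functions on $U(J,q)$.

\begin{defn}
A \emph{test ring} is a $p$-complete, $p$-torsion free $A$-algebra $T$ such that $I$ is nilpotent in $T/p$. It is \emph{small} if $\fn$ is nilpotent in $T/p$.
\end{defn}

If $J$ is nilpotent in $T/p$, then for $q\gg0$ there is a unique $A$-algebra map $B(J,q)\to T$. It sends $Y_i$ to $g_i^q/p\in pT$.

Let $T$ be a test ring. For a large power $q$ of $p$, the formula $a\mapsto a^q$ defines a map $\bar R\to T/p$. If $IT\subset pT$, we may take $q=1$. Let $P_q(T)$ be the crystalline cohomology over $T$ of the pullback of $\bar X$ along this map. It is a perfect complex, compatible with base change in $T$. The relative Frobenius $P_{pq}(T)\to P_q(T)$ is an isogeny \cite[Thm.~1.3]{BO}. We use it to identify the modules
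\[
\sH^i(T)=H^i(P_q(T))_\Q
\]
for varying $q$. This is the convergent $F$-isocrystal of \cite{Og}. If $IT=0$, then $\sH^i(T)=H^i_\dR(X_T/T)_\Q$. Let $\phi_*T$ be $T$ with its $A$-algebra structure twisted by $\phi$. As $P_q(\phi_*T)=P_{pq}(T)$, we have an isomorphism
\[
\Psi:\sH^i(\phi_*T)\xrightarrow{\ \sim\ }\sH^i(T).
\]

If $T$ is small, then $\bar R\to T/p$ factors through $k$ for $q\gg0$. Using the Frobenius of $X_1$ we get a canonical isomorphism
\begin{equation}\label{triv}
\sH^i(T)=H^i_\cris(X_1/W)\otimes_WT_\Q ,
\end{equation}
which is $\Phi_x$ when $T=\sO_L$ is given by a point $x$. For small $T$ we put
\begin{equation}\label{alphaT}
\alpha_T=\alpha\otimes1\in\sH^{2r}(T),\qquad\text{so that}\qquad\Psi(\alpha_{\phi_*T})=p^r\alpha_T .
\end{equation}
On $\sS$ these classes form a horizontal section for the Gau\ss--Manin connection.

\begin{lem}\label{proj}
For every test ring $T$, the $T_\Q$-module $\sH^i(T)$ is finite projective and compatible with base change. If $X$ is projective, the class of an ample line bundle satisfies hard Lefschetz on $\sH^*(T)$.
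\end{lem}

\begin{proof}
By base change we may take $T=B((p,I),q)$. Then $T_\Q$ is reduced and Jacobson. By \eqref{triv} the fibres of $P_q(T)_\Q$ at all closed points have the Betti numbers of $X_1$. Hence its cohomology is projective. Hard Lefschetz can be checked at closed points, where it is that of $X_1$ \cite{KM}.
\end{proof}

We also recall that the Hodge--de Rham spectral sequence of $X_\Q/R_\Q$ degenerates, and that its terms are projective and compatible with base change \cite[Thm.~5.5]{De68}.

\begin{defn}
We call $\alpha$ \emph{bounded along $J$} if for every $q\ge p$ there is an element of $\sH^{2r}(B(J,q))$ whose value at each point $A\to\sO_L$ of $U(J,q)$ is $\alpha_{\sO_L}$. Such an element is unique.
\end{defn}

\section{\'Etale classes and denominators}\label{sec.etale}

\noindent
We first show that the denominator of $\alpha_\et(x)$ is locally constant, and then that it controls the denominator of $\alpha$ in a crystalline period ring. We write $Z_n=Z_n(\alpha)$.

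\begin{prop}\label{const}
The set $Z_n$ is a union of connected components of $Z(\alpha)$.
\end{prop}

\begin{proof}
Let $\|\alpha_\et(x)\|$ be the norm of $\alpha_\et(x)$ for the lattice given by integral cohomology. By resolution of singularities for affinoid algebras, it is enough to show that this norm is constant along any map $Y\to Z(\alpha)$ with $Y$ smooth, quasi-compact and connected.

Let $\mathbb L$ be the local system $R^{2r}f_*\Z_p$ modulo torsion, where $f:X_Y\to Y$. By \cite[Thm.~8.8]{Sc} there is an isomorphism
\[
\mathbb L\otimes\sO\mathbb B_\dR\cong H^{2r}_\dR(X_Y/Y)\otimes\sO\mathbb B_\dR
\]
which respects filtrations and connections. At a classical point it is the de Rham comparison isomorphism, and the latter is compatible with the crystalline one \cite[Thms.~13.1, 14.5, 14.6]{BMS}. On $Y$ the class $\alpha$ is a horizontal section of $F^r$. So it defines a section of $\mathbb L\otimes{\rm Fil}^r\mathbb B_\dR$, hence a section $s$ of $\mathbb L(r)\otimes\hat\sO_Y$. The value of $s$ at a classical point $x$ is $\alpha_\et(x)\otimes1$.

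The norm of $s$ for the lattice $\mathbb L(r)\otimes\hat\sO_Y^+$ is a continuous function on the Berkovich space of $Y$, as one sees on an affinoid perfectoid pro-\'etale cover trivializing $\mathbb L$. On the dense set of classical points its values lie in $p^\Z\cup\{0\}$. This subset of $\mathbb R$ is closed and totally disconnected, so the function is constant.
\end{proof}

Let $C$ be the completion of $\bar K$ and $C^\flat$ its tilt, so that $\sO_{C^\flat}/p^\flat=\sO_C/p$ and $v(p^\flat)=1$. Let $\theta:\Ainf=W(\sO_{C^\flat})\to\sO_C$ and $\mu=[\epsilon]-1$ be as usual. The formula
\[
v\Big(\sum_j[a_j]p^j\Big)=\inf_j\big(v(a_j)+j\big)
\]
defines a valuation on $\Ainf$ \cite[Sec.~1.4]{FF}. Let $\Lambda$ be the $p$-adic completion of the corresponding valuation ring of ${\rm Frac}(\Ainf)$. Then $[p^\flat]\in p\Lambda$, so $A_\cris$ maps to $\Lambda$. Moreover $v(\mu)\le2$, and $\theta$ maps $\Ainf[1/p]\cap\Lambda$ to $\sO_C$.

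Let $A\to W(\bar A_{\rm perf})$ be the lift of $\bar A\to\bar A_{\rm perf}$ which commutes with $\phi$. Every ring homomorphism $z:\bar A\to\sO_{C^\flat}$ then induces a map $[z]:A\to\Ainf$. We view the points of the open unit polydisc over $C^\flat$ as such homomorphisms. For a set $\Sigma$ of points of $R$, let $\Sigma^\flat$ be the set of points $y$ of this polydisc whose reduction modulo $p^\flat$ equals the reduction modulo $p$ of some $x\in\Sigma$. For $y\in\Sigma^\flat$ the map $[y]$ makes $\Lambda$ a small test ring $\Lambda_y$ with $I\Lambda_y\subset p\Lambda_y$.

\begin{prop}\label{uniform}
For $y\in Z_n^\flat$, the class $p^{n+4r}\alpha_{\Lambda_y}$ lies in the image of $H^{2r}(P_1(\Lambda_y))$.
\end{prop}

\begin{proof}
Let $x\in Z_n$ be congruent to $y$, and let $\mathfrak X$ be the $p$-adic completion of $X\otimes_{R,x}\sO_C$. Then $P_1(\Lambda_y)$ is the base change to $\Lambda$ of the crystalline cohomology of $\mathfrak X\otimes\sO_C/p$ over $A_\cris$. By \cite[Thm.~1.8]{BMS} it is the base change of
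\[
R\Gamma_{\Ainf}(\mathfrak X)=R\Gamma(\mathfrak X,L\eta_\mu R\nu_*\mathbb A_{\rm inf}).
\]
The crystalline comparison isomorphism of \cite[Thm.~14.6]{BMS} is obtained from this, from \eqref{triv}, and from the map $L\eta_\mu R\nu_*\mathbb A_{\rm inf}\to R\nu_*\mathbb A_{\rm inf}$. Under it we have $p^n\alpha=(\log[\epsilon])^r\,a$ for an integral \'etale class $a$ of degree $2r$.

On $\tau^{\le2r}R\nu_*\mathbb A_{\rm inf}$, multiplication by $\mu^{2r}$ factors through $L\eta_\mu R\nu_*\mathbb A_{\rm inf}$ \cite[Lem.~6.9]{BMS}. So $\mu^{2r}a$ comes from $H^{2r}_{\Ainf}(\mathfrak X)$. Finally, $\log[\epsilon]\in\Lambda$, and $\mu^{2r}$ divides $p^{4r}$ in $\Lambda$.
\end{proof}

\section{Hodge loci}\label{sec.loci}

\noindent
In this section we prove that $\alpha$ is bounded on a tube containing $Z_n$, and we deduce Theorem \ref{loci}. For a non-empty set $\Sigma$ of points of $R$ put
\[
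J(\Sigma)=\{g\in A:\ |g(x)|\le|p|\ \text{ for all }x\in\Sigma\}.
\]
This ideal lies in $\fn$ and contains $p$ and $I$. Put $c=p(m+1)$.

The essential point in the next lemma is that $c$ does not depend on $\Sigma$. Its proof adapts the use of Frobenius powers in the comparison of symbolic and ordinary powers \cite{HH}, and their relation with differential operators \cite{ABL}.

\begin{lem}\label{key}
Let $z:\bar A\to\sO_{C^\flat}$ be a ring homomorphism with $v(z(\bar g))\ge c$ for all $g\in J(\Sigma)$. If $f\in A_\Q$ satisfies $[y](f)\in\Lambda$ for all $y\in\Sigma^\flat$, then $[z](f)\in\Lambda$.
\end{lem}

\begin{proof}
Expand $f=\sum_{j\gg-\infty}[a_j]p^j$ with $a_j\in\bar A_{\rm perf}$. The hypothesis says that $v(y(a_{-b}))\ge b$ for all $b>0$ and $y\in\Sigma^\flat$. So it suffices to prove the following: if $a\in\bar A_{\rm perf}$ and $b>0$ satisfy $v(y(a))\ge b$ on $\Sigma^\flat$, then $v(z(a))\ge b$.

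Replacing $(a,b)$ by $(a^{p^e},p^eb)$, we may assume that $a\in\bar A$ and $b\ge m+1$. Let $q$ be the largest power of $p$ with $q\le b/(m+1)$. Then $q>b/c$. Write
\[
a=\sum_it^i\,u_i^{\,q},\qquad u_i\in\bar A,\quad i\in\{0,\dots,q-1\}^m .
\]
Let $y\in\Sigma^\flat$. The set $\Sigma^\flat$ is stable under translation by $p^\flat\sO_{C^\flat}^m$. Hence the restricted power series $a(y+p^\flat s)$ in $s$ has only values of valuation $\ge b$, and the same holds for its coefficients. In terms of divided partial derivatives,
\[
v\big(y(\partial^{[j]}a)\big)\ge b-|j|\qquad\text{for all }j.
\]
The operator $a\mapsto u_i^q$ is linear over $\bar A^q$. It is therefore an $\bar A$-linear combination of the $\partial^{[j]}$ with $j\in\{0,\dots,q-1\}^m$. This gives $v(y(u_i^q))\ge b-mq\ge q$. Thus $v(y(u_i))\ge1$ on $\Sigma^\flat$, which means that $u_i$ lies in the image of $J(\Sigma)$. We conclude that $v(z(a))\ge qc>b$.
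\end{proof}

\begin{prop}\label{bounded}
If $Z_n$ is not empty, then $\alpha$ is bounded along $J=J(Z_n)$.
\end{prop}

\begin{proof}
Let $T_0$ be the $p$-adic completion of the subring $A[I/p]\subset A_\Q$. By Lemma \ref{proj} there is a map $\lambda:P_1(T_0)\to T_0^h[-2r]$, for some $h$, which induces a split injection $\sH^{2r}(T_0)\to(T_0^h)_\Q$. For a small test ring $T$ over $T_0$ put
\[
f_T=p^{n+4r}\lambda(\alpha_T)\in T^h_\Q .
\]
Proposition \ref{uniform} says that $f_{\Lambda_y}\in\Lambda^h$ for all $y\in Z_n^\flat$.

\smallskip
\emph{Step 1. Let $z:\bar A\to\sO_{C^\flat}$ be a continuous ring homomorphism with $v(z(\bar J))\ge c$, and give $\sO_C$ the $A$-algebra structure $\theta\circ[z]$. Then $f_{\sO_C}\in\sO_C^h$.}

Let $\Sigma_j$ be the set of $x\in Z_n$ with $|\fn^j(x)|\le|p|$. It is non-empty for $j\gg0$. The ideals $J_j=J(\Sigma_j)$ contain $I+\fn^j$, they decrease, and their intersection is $J$. By Chevalley's theorem, for every $i$ we have $J_j\subset J+\fn^i$ for $j\gg0$. So we can fix $j$ with $v(z(\bar J_j))\ge c$.

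Let $T(j)$ be the $p$-adic completion of $A[(I+\fn^j)/p]$. It is a small test ring over $T_0$. Choose $f'\in A^h_\Q$ with $f_{T(j)}-f'\in T(j)^h$. For $y\in\Sigma_j^\flat$ the ring $\Lambda_y$ is a $T(j)$-algebra, so $[y](f')\in\Lambda^h$. Lemma \ref{key} gives $[z](f')\in\Lambda^h$, hence $\theta[z](f')\in\sO_C^h$. Since $\theta\circ[z]$ maps $J_j$ to $p\sO_C$, it extends to $T(j)$. Step 1 follows.

\smallskip
\emph{Step 2.} Let $B=B(J,q)$ and choose $e$ with $p^e\ge cq$. Then $\phi^e_*B$ is a $T_0$-algebra. Let $w:A\to\sO_L$ be a point of $U(J,q)$. Choosing $p$-power roots of its coordinates gives $w^\flat:\bar A\to\sO_{C^\flat}$ with $\theta\circ[w^\flat]=w$ and $v(w^\flat(\bar J))\ge1/q$. The homomorphism $z=(w^\flat)^{p^e}$ satisfies the hypothesis of Step 1, and $\theta\circ[z]=w\circ\phi^e$.

Therefore the analytic function $w\mapsto f_{\phi^e_*\sO_L}$ on $U(J,q)$ is bounded, and so it lies in $B_\Q^h$. Applying a retraction of $\lambda$ and dividing by $p^{n+4r}$, we obtain $\beta\in\sH^{2r}(\phi^e_*B)$ with value $\alpha_{\phi^e_*\sO_L}$ at every $w$. By \eqref{alphaT}, the class $p^{-re}\Psi^e(\beta)\in\sH^{2r}(B)$ has the required values.
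\end{proof}

\begin{proof}[Proof of Theorem \ref{loci}]
Assume $Z_n\ne\emptyset$, and put $J=J(Z_n)$ and $B=B(J,p)$. The tube $U=U(J,p)$ contains $Z_n$, and $|Y_i|\le|p|$ on $Z_n$. By Proposition \ref{bounded}, on $U\cap\sS$ the section $\alpha$ comes from $H^{2r}_\dR(X/R)\otimes_R(B/IB)_\Q$. So $Z(\alpha)\cap U$ is the set of points of a closed subscheme of $\Spec B_\Q$.

Let $R_1,\dots,R_l$ be the normalizations of the closures in $\Spec B$ of its irreducible components. They are $R$-algebras, finite over $B$, and their generic fibres are connected by (J2). By Proposition \ref{const}, the set $Z_n$ is the union of the images of some of the $R_j^{\rm rig}$. The same holds for each connected component of $Z(\alpha)$ contained in $Z_n$, so there are only finitely many of these.

For such an index $j$, (J2) gives $Y_i\in pR_j$ for all $i$. Hence $R_j/\fm R_j$ has finite length, and by completeness $R_j$ is finite over $R$. The image of $R_j^{\rm rig}$ is then the set of points of the image of $R$ in $R_j$. As $Z(\alpha)=\bigcup_nZ_n$, the theorem follows.
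\end{proof}

\begin{cor}\label{section}
Assume that $R$ is flat over $W$ and that $Z(\alpha)=\sS$. There is a unique family of classes $\alpha_T\in\sH^{2r}(T)$, for all test rings $T$, which is compatible with base change and agrees with \eqref{alphaT} on discrete valuation rings finite over $W$. It satisfies $\Psi(\alpha_{\phi_*T})=p^r\alpha_T$.
\end{cor}

\begin{proof}
Let $\tilde R$ be the normalization of $R_{\rm red}$. By (J2) the space $\sS$ has finitely many connected components, so $\sS=Z_n$ for some $n$. Again by (J2), the ideal $J=J(\sS)$ maps into $p\tilde R$. Since $\Spec\tilde R\to\Spec R$ is surjective, $J$ is nilpotent in $\bar R$. Thus every test ring is an algebra over $B(J,q)$ for $q\gg0$, and we pull back the class given by Proposition \ref{bounded}. Independence of $q$, uniqueness and the last formula can be checked at the points of the tubes $U(J,q)$.
\end{proof}

By uniqueness, the family $(\alpha_T)$ is compatible with a change of the presentation $A\to R$.

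\section{The syntomic complex}\label{sec.syn}

\noindent
We now lift the section of Corollary \ref{section} to an absolute cohomology class. We write $L\Omega_{S'/S}$ for the $p$-completed derived de Rham complex, with its Hodge filtration $F^*$, and $L\Omega_X=R\Gamma(X,L\Omega_{X/\Z})$. We use the following standard properties \cite{Bh,Mao}. The filtered algebra $L\Omega_{S'/S}$ commutes with colimits in the arrow $S\to S'$. For $p$-torsion free $S$, the underlying algebra is a functor of $S$ and the animated ring $S'\otimes^L\F_p$, namely derived crystalline cohomology. This is crystalline cohomology in the smooth case, and it provides the Frobenius $\phi$.

For a complex $V$ with Frobenius, $V^{\phi=p^r}$ is the homotopy fibre of $\phi-p^r$. The rational syntomic complex is
\[
\fS_X(r)=\fib\big(F^rL\Omega_X\xrightarrow{\ \phi-p^r\ }L\Omega_X\big)_\Q .
\]
It sits in an exact triangle
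\begin{equation}\label{triangle}
\fS_X(r)\to(L\Omega_X)_\Q^{\phi=p^r}\to(L\Omega_X/F^r)_\Q\to\cdots .
\end{equation}

\begin{thm}\label{synlift}
Let $R$ be flat over $W$, with $R_\Q$ reduced and locally a complete intersection, and let $X$ be projective. If $Z(\alpha)=\sS$, then $\alpha$ lies in the image of
\[
H^{2r}(\fS_X(r))\to H^{2r}_\cris(X_1/W)_\Q .
\]
\end{thm}

We keep these hypotheses for the rest of the section. Let $A_\nu$ be the completed tensor product over $W$ of $\nu+1$ copies of $A$, and let $I_\nu=\ker(A_\nu\to R)$. Let $T_\nu$ be the $p$-adic completion of $A_\nu[I_\nu/p]$. The Frobenius $\phi$ extends to $T_\nu$. We have cosimplicial algebras
\[
D_\nu=L\Omega_{R/A_\nu},\qquad N_\nu=R\Gamma(X,L\Omega_{X/A_\nu}),\qquad M_\nu=P_1(T_\nu)_\Q .
\]
The map $\bar R\to T_\nu/p$ induces maps $D_\nu\to T_\nu$ and $N_\nu\to M_\nu$ which commute with $\phi$.

By the conjugate filtration, $D_\nu$ is connective and $\pi_0D_\nu$ is topologically generated over $A_\nu$ by divided powers of elements of $I_\nu$. Hence a homomorphism from $\pi_0D_\nu$, or from $T_\nu$, to a $p$-adically separated and $p$-torsion free ring is determined by its restriction to $A_\nu$. We refer to this fact as \emph{density}.

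\begin{lem}\label{descent}
For all $r\ge0$ we have $(F^rL\Omega_X)_\Q=\Tot\,(F^rN_\bullet)_\Q$.
\end{lem}

\begin{proof}
Put $S=\Z[t_1,\dots,t_m]$. The Hodge filtration of $L\Omega_{S/\Z}$ is finite, and its graded pieces are $S$-modules. So the map $L\Omega_{S/\Z}\to L\Omega_{S/S}$ of $p$-complete filtered algebras is descendable \cite[Sec.~3.3]{Ma}. This implies that every module is the totalization of its base change to the \v Cech nerve, and that every exact functor preserves this limit. For the module $L\Omega_X$, the base change is the derived de Rham cohomology of $X$ over $S^{\otimes(\nu+1)}$. This equals $N_\nu$, because $S^{\otimes(\nu+1)}\to A_\nu$ is relatively perfect modulo $p$.
\end{proof}

\begin{lem}\label{frob}
We have $M_\nu=N_\nu\otimes_{D_\nu}(T_\nu)_\Q$, and $(N_\nu)_\Q^{\phi=p^r}\to M_\nu^{\phi=p^r}$ is an isomorphism.
\end{lem}

\begin{proof}
We drop the index $\nu$. Modulo $p$, the relative conjugate filtration \cite[Prop.~3.22]{Bh} of $N$ is finite, and its graded pieces are obtained by extension of scalars from the perfect complexes $R\Gamma(\bar X,\Omega^j_{\bar X/\bar R})[-j]$. So $N$ is a perfect $D$-module, and the first claim is base change. The fibre of $N_\Q\to M$ is thus $N\otimes_DQ$, where $Q=\fib(D_\Q\to T_\Q)$. Using the Postnikov tower of $Q$, we are reduced to showing that $\phi$ is nilpotent on each $\pi_iQ$.

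Let $g_1,\dots,g_s$ generate $I$, and let $\Gamma_q$ be the derived quotient of $\bar A$ by $g_1^q,\dots,g_s^q$. Let $\bar R^{(j)}=\bar A/\bar I^{[p^j]}$ be the $j$-th Frobenius twist of $\bar R$ over $\bar A$, so that $\pi_0\Gamma_p=\bar R^{(1)}$. Any $\bar A$-algebra map $\bar R^{(j)}\to\tau_{\le j-1}\Gamma_p$ lifts to $\tau_{\le j}\Gamma_p$ after composition with the relative Frobenius $\bar R^{(j+1)}\to\bar R^{(j)}$. Indeed, the obstruction is a map out of the cotangent complex, and the relative Frobenius induces zero on cotangent complexes. Since $\Gamma_p$ is $s$-truncated, for $e=s+1$ the map $\bar R^{(e)}\to\bar R$ factors as
\[
\bar R^{(e)}\to\Gamma_p\to\Gamma_1\to\bar R .
\]

Consider the effect of the middle arrow on derived crystalline cohomology over $A$. It is the completed base change, along $x_i\mapsto g_i$, of the map from the divided power envelope of $(x_1^p,\dots,x_s^p)$ in $\Z_p[x_1,\dots,x_s]$ to that of $(x_1,\dots,x_s)$. This map factors through $\Z_p[x_i,x_i^p/p]$. Therefore $\phi^e$ factors as $D\to D'\to D$, where $D'$ is the derived quotient of $A\langle Y_1,\dots,Y_s\rangle$ by the elements $pY_i-g_i^p$. The first map is $\phi^e$-semilinear and the second is $A$-linear.

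The elements $pY_i-g_i^p$ form a regular sequence after inverting $p$. So $D'_\Q=T'_\Q$, where $T'$ is the $p$-adic completion of $A[g_1^p/p,\dots,g_s^p/p]$. As this ring is discrete, $\phi^e$ kills $\pi_iD_\Q$ for $i>0$. The endomorphism $\phi^e$ of $A$ extends to a map $T\to T'$, and we get
\[
\psi:T_\Q\to T'_\Q\to\pi_0D_\Q .
\]
By density, both composites of $\psi$ with $\pi_0D_\Q\to T_\Q$ equal $\phi^e$. So $\phi^e$ also kills the kernel and the cokernel of the latter map.
\end{proof}

Let $\ell\in H^2(F^1L\Omega_X)$ be the pullback of the hyperplane class under a projective embedding. It satisfies $\phi(\ell)=p\ell$ in $H^2(L\Omega_X)$.

\begin{lem}\label{hodge}\mbox{}
\begin{itemize}
\item[(1)] The maps $(N_\bullet)_\Q\to(N_\bullet/F^r)_\Q$ factor through $M_\bullet$, compatibly with the cup product with $\ell$.
\item[(2)] The group $H^i(N_\nu/F^r)_\Q$ has a natural decreasing filtration with graded pieces
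\[
(I_\nu^a/I_\nu^{a+1})_\Q\otimes_R\big(H^i_\dR(X/R)/F^{r-a}\big),\qquad0\le a<r .
\]
\end{itemize}
\end{lem}

\begin{proof}
The map $A_\nu\to R$ is a regular immersion after inverting $p$. Hence $(\gr_F^aD_\nu)_\Q=(I_\nu^a/I_\nu^{a+1})_\Q$, this module is projective over $R_\Q$, and
\[
(D_\nu/F^r)_\Q=(A_\nu/I_\nu^r)_\Q=(T_\nu)_\Q/I_\nu^r .
\]
The two resulting maps from $\pi_0D_\nu$ to this ring have image in a finite $A_\nu$-subalgebra, so they agree by density. As $D_\nu$ is connective and the other rings are discrete, we obtain a factorization of cosimplicial rings $D_\bullet\to T_\bullet\to\varprojlim_r(D_\bullet/F^r)_\Q$. By Lemma \ref{frob} it induces an algebra map $M_\bullet\to\varprojlim_r(N_\bullet/F^r)_\Q$. This proves (1).

For (2) we drop $\nu$ again. Filtered base change gives $F^*N\otimes_{F^*D}R=F^*R\Gamma_\dR(X/R)$. So the filtration of $D$ induces a finite filtration of $(N/F^r)_\Q$ with graded pieces
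\[
(I^a/I^{a+1})_\Q\otimes_R\big(R\Gamma_\dR(X/R)/F^{r-a}\big).
\]
The map $M\otimes_{T_\Q}T_\Q/I^r\to(N/F^r)_\Q$ is filtered for the $I$-adic filtration on the source. The spectral sequence of the source degenerates, because $M$ has projective cohomology. The map on $E_1$-terms is surjective by the degeneration of the Hodge--de Rham spectral sequence. So the spectral sequence of the target degenerates too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{synlift}]
We work in the derived category of cosimplicial $\Q_p$-vector spaces. If $\one$ is the constant object $\Q_p$, then $\Hom(\one,V[i])=H^i(\Tot V)$. The classes $\alpha_{T_\nu}$ of Corollary \ref{section} define a morphism $\alpha_\bullet:\one\to H^{2r}(M_\bullet)$ which is fixed by $p^{-r}\phi$.

We claim that its image in $H^{2r}(N_\bullet/F^r)_\Q$ is zero. Let $\beta\in H^{2r}(N_0/F^r)_\Q$ be the term in cosimplicial degree $0$. The image of $\beta$ in the graded piece $a=0$ of Lemma \ref{hodge} vanishes at all points of $R$. It is zero because $R_\Q$ is reduced and Jacobson.

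Suppose that $\beta$ lies in the $a$-th step of the filtration, with $a\ge1$. Its class in the $a$-th graded piece is killed by the difference $d^1-d^0$ of the coface maps. Write $A_1=A[[u_1,\dots,u_m]]$ with $d^0(t_i)=t_i$ and $d^1(t_i)=t_i+u_i$. Then $I_1/I_1^2=I/I^2\oplus R^m$. The component of $d^1-d^0$ in $\Sym^a(R_\Q^m)$ is the $a$-th symmetric power of the Jacobian map
\[
(I/I^2)_\Q\to R_\Q^m,\qquad g\mapsto(\partial g/\partial t_i)_i .
\]
This map is injective at the generic points of $R_\Q$, by generic smoothness in characteristic zero. All the modules in question are projective over the reduced ring $R_\Q$. So $d^1-d^0$ is injective on the $a$-th graded piece, and the claim follows by induction on $a$.

The objects $V(j)=M_\bullet$, with the operator $\ell$, form a Lefschetz system in the sense of Appendix \ref{app}, by Lemma \ref{proj}. So do the objects $V'(j)=(N_\bullet/F^j)_\Q$, by Lemma \ref{hodge}(2) and hard Lefschetz for the Hodge cohomology of the fibres $X_x$. The maps $p^{-j}\phi:V(j)\to V(j)$ and $V(j)\to V'(j)$ are morphisms of Lefschetz systems. Let $\tilde\alpha\in H^{2r}(\Tot M_\bullet)$ be the lift of $\alpha_\bullet$ given by Lemma \ref{deligne}. By naturality, $\phi(\tilde\alpha)=p^r\tilde\alpha$, and $\tilde\alpha$ maps to zero in $H^{2r}(\Tot V'(r))$.

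By Lemmas \ref{descent} and \ref{frob}, the class $\tilde\alpha$ comes from a class in $H^{2r}((L\Omega_X)_\Q^{\phi=p^r})$ whose image in $H^{2r}(L\Omega_X/F^r)_\Q$ vanishes. By \eqref{triangle} it lifts to $H^{2r}(\fS_X(r))$. Its restriction to $X_1$ is computed by the map $T_0\to W$, $t_i\mapsto0$, and so it equals $\alpha_W=\alpha$.
\end{proof}

\section{Continuous $K$-theory and the Chern character}\label{sec.K}

\noindent
In this section we translate the lifting problem into syntomic cohomology and finish the proof of Theorem \ref{main}.

Let $Y/k$ be smooth and projective. Then the natural map
\[
\fS_Y(r)\to R\Gamma_\cris(Y/W)_\Q^{\phi=p^r}
\]
is an isomorphism. Indeed, $L\Omega_Y/F^r$ is killed by a power of $p$. Locally $Y$ has a smooth lift, and the K\"unneth formula gives $L\Omega_Y=R\Gamma_\cris(Y/W)\hat\otimes L\Omega_{\F_p/\Z}$. The Frobenius of the second factor factors through $\Z_p$, because that of $\F_p\otimes^L\F_p$ factors through $\F_p$. We get an exact sequence
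\begin{equation}\label{ses}
0\to H^{2r-1}_\cris(Y/W)_\Q/(\phi-p^r)\to H^{2r}(\fS_Y(r))\to H^{2r}_\cris(Y/W)_\Q .
\end{equation}
The middle group is the rational continuous cohomology of $W_\bullet\Omega^r_{Y,\log}$ in degree $r$. It satisfies the projective bundle formula and receives a Chern character $\ch_r^{\rm syn}$ which refines the crystalline one \cite{Gro}.

\begin{prop}\label{criterion}
Let $X/R$ be smooth and projective, with $R$ and the perfect field $k$ arbitrary. A class $\xi_1\in K_0(X_1)_\Q$ satisfies {\rm(b)} if and only if $\ch_r^{\rm syn}(\xi_1)$ lifts to $H^{2r}(\fS_X(r))$ for all $r$.
\end{prop}

\begin{proof}
We combine three known results.
\begin{itemize}
\item The trace identifies the relative theories $K(X_n,X_1)$ and $\TC(X_n,X_1;\Z_p)$. This follows from McCarthy's theorem \cite{Mc}, as the relative $K$-groups are killed by powers of $p$ \cite[Thm.~A]{GH}.
\item One has $\TC(X;\Z_p)={\rm holim}_n\TC(X_n;\Z_p)$, since $X$ is proper over the complete noetherian $F$-finite ring $R$ \cite{DM}.
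\item For commutative rings $S$ there is a natural equivalence $\TC(S;\Z_p)_\Q\simeq\bigoplus_r\fS_{\Spec S}(r)[2r]$ \cite[Cor.~H]{AMMN}. By Zariski descent it extends to $X$ and $X_1$.
\end{itemize}
The group $\pi_0\,{\rm holim}_nK(X_n)$ surjects onto $\varprojlim_nK_0(X_n)$. So (b) holds if and only if all components $\tau_r(\xi_1)\in H^{2r}(\fS_{X_1}(r))$ of the trace lift to $H^{2r}(\fS_X(r))$.

It remains to see that $\tau_r=\lambda_r\ch^{\rm syn}_r$ with $\lambda_r\in\Q_p^\times$; a comparison up to scalars is also used in \cite{AMMN}. Both maps are additive and natural for smooth projective $k$-schemes. Since $H^{2r}(\fS_{\P^n_k}(r))=\Q_p\,c_1(\sO(1))^r$ for $n\ge r$, there is a constant $\lambda_r$ such that the equality holds on very ample line bundles. Both sides are polynomial in $j$ on $\sL\otimes\sO(j)$, so it holds on all line bundles. By the splitting principle it holds in general. Finally $\lambda_r\ne0$, because $K_0(\P^r_k)\otimes\Q_p\to\TC_0(\P^r_k;\Z_p)_\Q$ is surjective by the projective bundle formula.
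\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (b) holds, we pull back along a point $x:R\to\sO_L$ and obtain (a) from \cite[Thm.~D]{AMMN}.

Assume (a). By Theorem \ref{synlift} there is $\eta\in H^{2r}(\fS_X(r))$ whose crystalline class on $X_1$ is $\ch_r(\xi_1)$. By \eqref{ses}, the difference $\ch^{\rm syn}_r(\xi_1)-\eta|_{X_1}$ lies in
\[
H^{2r-1}_\cris(X_1/W)_\Q/(\phi-p^r).
\]
This group vanishes by the Dieudonn\'e--Manin theorem if $k$ is algebraically closed, and by weights \cite{KM} if $k$ is finite. If $\dim R=1$, a power of the Frobenius of $\bar X$ factors through $X_1$. Then $H^{2r-1}(L\Omega_X)_\Q\to H^{2r-1}_\cris(X_1/W)_\Q$ is surjective, and the difference lifts through the boundary map $H^{2r-1}(L\Omega_X)_\Q\to H^{2r}(\fS_X(r))$. In all cases Proposition \ref{criterion} gives (b).
\end{proof}

\section{Two counterexamples}\label{sec.ex}

\noindent
We prove the two parts of Theorem \ref{counter}. In both we put $A=W[[t_1,t_2,t_3]]$.

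\subsection{Perfect residue fields}
The class will be homologically trivial. The obstruction comes from a Koszul vanishing of the kind used by Green \cite{Gre} and Voisin for normal functions.

Let $E_0/\F_p$ be an ordinary elliptic curve and $E/\Z_p$ its canonical lift. Let $\pi\in\End(E)=\End(E_0)$ be the Frobenius endomorphism. The module $H^1_\dR(E/\Z_p)$ has a basis $e_0,e_1$ with
\[
\phi(e_0)=\pi^*e_0=ue_0,\qquad\phi(e_1)=\pi^*e_1=(p/u)e_1,\qquad F^1=\Z_pe_1,
\]
where $u\in\Z_p^\times$. The eigenvalues $1,u,p/u,p$ of $\pi^*$ on $H^*_\dR(E/\Z_p)$ are distinct.

Let $k$ be the perfection of the function field $\F_p(E_0)$, and let $P\in E_0(k)$ be the generic point. Modulo torsion, $E_0(k)=\End(E_0)[\pi^{-1}]$, and $P$ corresponds to $1$. The action on $e_0$ defines a homomorphism $E_0(k)\to\Z_p$ with $P\mapsto1$. By Kummer theory, $c_1([P]-[0])$ is therefore non-zero in $H^2(\fS_{E_{0,k}}(1))$. By \eqref{ses} it is the class of an element $a$ of $H^1_\cris(E_{0,k}/W)_\Q$. As $\phi-p$ is bijective on $Ke_0$, we may take $a\in Ke_1$, and then
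\begin{equation}\label{nonzero}
a\notin(\phi-p)Ke_1 .
\end{equation}

Let $R=A$, let $E_i/R$ be the universal deformation of $E_{0,k}$ with parameter $t_i$, and put
\[
X=(E_1\times E)\times(E_2\times E)\times(E_3\times E)\times E ,
\]
with products taken over $R$. Consider the divisor $\Theta=\Delta-0\times E_0-E_0\times0$ on $E_0\times E_0$. Its class $\delta\in H^1\otimes H^1$ has a non-zero coefficient at $e_1\otimes e_0$. Let $\xi_1\in K_0(X_1)_\Q$ have Chern character
\[
\Theta\times\Theta\times\Theta\times([P]-[0])\in{\rm CH}^4(X_1)_\Q .
\]
The crystalline class of $\xi_1$ is zero, so (a) holds. Up to sign, $\ch_4^{\rm syn}(\xi_1)$ is the class of $\delta^{\otimes3}\otimes a$ in $H^7_\cris(X_1/W)_\Q/(\phi-p^4)$.

Suppose that (b) holds. By Proposition \ref{criterion} this class lifts to some $\eta\in H^8(\fS_X(4))$. Consider the exact sequence
\[
H^7(L\Omega_X)_\Q\to H^8(\fS_X(4))\to H^8(F^4L\Omega_X)_\Q .
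\]
We pass to the generalized eigenspaces on which $[-1]^*=-1$ for the three factors $E_i$, and on which $\pi^*$ has eigenvalues $u,u,u,p/u$ for the four factors $E$. Put $\varepsilon=e_0^{\otimes3}\otimes e_1$ and $\sM=\bigotimes_iH^1_\dR(E_i/R)_\Q$. Let $\DR(\sM)$ be the de Rham complex of $\sM$ in the variables $t_i$. As $L\Omega_X$ is the continuous de Rham cohomology of $X/W$, the outer terms become
\[
H^0(\DR(\sM))\otimes\varepsilon\qquad\text{and}\qquad H^1(F^3\DR(\sM))\otimes\varepsilon .
\]

The complex $\gr_F\DR(\sM)$ is a tensor product of three complexes of projective $R_\Q$-modules. By the Kodaira--Spencer isomorphism, each of them has projective cohomology, with $H^0$ in $\gr^0_F$ and $H^1$ in $\gr^2_F$. So $H^1(\gr_F^j\DR(\sM))=0$ for $j\ne2$, and $H^1(F^3\DR(\sM))=0$. Hence the chosen component of $\eta|_{X_1}$ is the class of $b\otimes\varepsilon$, where $b$ is the value at $t=0$ of a horizontal section of $\sM$ over $R_\Q$.

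The values of such sections form a sub-$F$-isocrystal of the fibre of $\sM$. It does not contain $e_1^{\otimes3}$, because the horizontal section through $e_1$ involves the unbounded function $\log q$ of the Serre--Tate parameter \cite[Sec.~4]{Ka}. Since $Ke_1^{\otimes3}$ is the whole part of slope $3$, the element $b$ has no component on this line. Now project, equivariantly for $\phi$, onto the line spanned by $(e_1\otimes e_0)^{\otimes3}\otimes e_1$. We find $a\in(\phi-p)Ke_1$, which contradicts \eqref{nonzero}. This proves Theorem \ref{counter}(1).

\subsection{A base which is not a complete intersection}
Let $p\ge5$ and $k=\bar\F_p$. Let $\mathcal X\subset\P^5_A$ be the smooth hypersurface defined by
\[
f=\sum_{j=1}^3\big(x_j^6+y_j^6+t_j\,x_1^2y_j^4\big).
\]
Put $R=A/(t_1t_2,t_1t_3,t_2t_3)$ and $X=\mathcal X\otimes_AR$. The fibre over $t=0$ is the Fermat sextic, with equation $f_0$, and $G=\mu_6^6$ acts on it. Let $\Omega$ be the standard volume form of $\P^5$, and let $\chi=(1,1,1,5,5,5)$, a character of $G$. The $\chi$-eigenspace of $H^4_\dR$ of the Fermat sextic over $K$ is the line spanned by
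\[
\rho=\Res\big((y_1y_2y_3)^4\,\Omega/f_0^3\big).
\]
Let $e\in\Q[G]$ be the sum of the idempotents of $\chi$ and $\chi^{-1}$.

For $j=1,2,3$ choose a permutation $\sigma$ with $\sigma(1)=j$, and let $\Pi_j$ be the plane $\{x_i=\zeta y_{\sigma(i)},\ i=1,2,3\}$, where $\zeta^6=-1$. The class of $\Pi_j$ has non-zero components for $\chi$ and $\chi^{-1}$ \cite{Ra,Sh}. The image of $e$ in rational Betti cohomology is a line over $\Q(\mu_6)$. So the three classes $e[\Pi_j]$ generate the same $\Q[G]$-module. Let $\xi_1$ have as Chern character the reduction of the cycle $e\Pi_1$, and let $\alpha$ be its crystalline class. Then $\langle\alpha,\rho\rangle\ne0$.

On the $t_j$-axis, $f$ is a sum of three binary forms in the pairs $(x_i,y_{\sigma(i)})$. By Hensel's lemma all $G$-translates of $\Pi_j$ deform along this axis. So $\alpha$ is the class of a cycle which lifts along the axis. Every point of $R$ lies on an axis, and thus (a) holds.

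We show that $\xi_1$ does not even lift over the quotient $R'=A/(t)^2$ of $R$. Otherwise, by Proposition \ref{criterion}, $\alpha$ lifts to some $\eta\in H^4(\fS_{X'}(2))$, where $X'=\mathcal X\otimes_AR'$. Put $D=L\Omega_{R'/A}$. By the filtered K\"unneth formula,
\[
R\Gamma(X',L\Omega_{X'/A})=R\Gamma_\dR(\mathcal X/A)\otimes_AD .
\]
Using $D\to\pi_0(D/F^2)=A/(t)^4$, we map $\eta$ to an element
\[
\alpha(t)\in H^4_\dR(\mathcal X/A)\otimes_AK[t]/(t)^4 .
\]
Since $\eta$ comes from $F^2$, the image of $\alpha(t)$ in $H^4(\mathcal X,\sO)\otimes_AK[t]/(t)^4$ is zero. Also $\phi(\alpha(t))=p^2\alpha(t)$ and $\alpha(0)=\alpha$. As $\phi$ is nilpotent on $(t)/(t)^4$, these two conditions force $\alpha(t)$ to be the truncation of the horizontal section through $\alpha$.

Let $\omega=\Res(\Omega/f)\in F^4H^4_\dR(\mathcal X/A)_\Q$. It follows that the pairing of $\omega$ with the horizontal section vanishes modulo $(t)^4$. On the other hand, reduction of the pole order gives
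\[
\nabla_{t_1}\nabla_{t_2}\nabla_{t_3}\,\omega\big|_{t=0}=-6\Res\big(x_1^6(y_1y_2y_3)^4\,\Omega/f_0^4\big)=-\tfrac13\rho .
\]
So the coefficient of $t_1t_2t_3$ in this pairing is $-\frac13\langle\alpha,\rho\rangle\ne0$. This contradiction proves Theorem \ref{counter}(2).

\appendix

\section{Homological algebra}\label{app}

\noindent
We recall Deligne's canonical splitting \cite{De94} in the form used in Section \ref{sec.syn}. Let $\one$ be an object of an abelian category with direct sums which are exact. A \emph{Lefschetz system} of dimension $d$ in its derived category consists of uniformly bounded objects $V(j)$, $j\in\Z$, and maps $\ell:V(j)\to V(j+1)[2]$, such that
\[
\ell^s:H^{d-s}V(j)\to H^{d+s}V(j+s)
\]
is an isomorphism for all $s\ge0$ and all $j$. A morphism of Lefschetz systems is a family of maps commuting with $\ell$.

\begin{lem}\label{deligne}
The edge maps $\Hom(\one,V(j)[i])\to\Hom(\one,H^iV(j))$ have additive sections which are natural in the Lefschetz system.
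\end{lem}

\begin{proof}
By \cite[Thm.~1.5]{De68}, each $V(j)$ is the direct sum of its shifted cohomology objects. So the truncations $\tau_{\le b}$ induce a natural filtration of $\Hom(\one,V(j)[i])$ with graded pieces ${\rm Ext}^{i-b}(\one,H^bV(j))$. By the primitive decomposition, it suffices to lift naturally every $a:\one\to H^{d-n}V(j)$ with $n\ge0$ and $\ell^{n+1}a=0$. We show that there is exactly one lift $\tilde a$ such that $\ell^s\tilde a$ factors through $\tau_{<d+s}$ for all $s>n$.

Start with any lift and argue by induction on $s$. The condition for $s-1$, or primitivity if $s=n+1$, shows that $\ell^s\tilde a$ factors through $\tau_{\le d+s}$. Its class in ${\rm Ext}^{s-n}(\one,H^{d+s})$ can be killed by adding to $\tilde a$ an element which factors through $\tau_{\le d-s}$. By hard Lefschetz, the class of this element in ${\rm Ext}^{s-n}(\one,H^{d-s})$ is uniquely determined. The change does not affect the conditions for smaller $s$. By boundedness the process terminates. Uniqueness gives additivity and naturality.
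\end{proof}

\end{document}
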